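\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\renewcommand\ge{\geqslant} \renewcommand\le{\leqslant}
\newcommand\R{\mathbb R} \newcommand\C{\mathbb C} \newcommand\Z{\mathbb Z}
\newcommand\fm{\mathfrak m} \newcommand\fg{\mathfrak g}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title{A local proof of Noetherianity for formal Lie group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Binyamini showed that when a Lie group with finitely many components
  acts by formal diffeomorphisms, the matrix coefficients of the action
  lie in a Noetherian algebra of explicitly bounded dimension. We give a
  short proof of this theorem, including the bound, which needs neither
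  the global structure theory of Lie groups nor the theory of algebraic
  groups. A computation in one chart shows that the coefficients
  generate a finitely generated field, and translations remove the
  denominators.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Let $V,W$ be germs of subvarieties of $(\C^n,0)$, and move $V$ by the
elements of a group of local diffeomorphisms. One asks whether the finite
values taken by the intersection multiplicity with $W$ are bounded. The
question descends from the work of Shub and Sullivan \cite{ShubSull} on
the fixed point indices of iterates. Arnold \cite{Arnold} obtained a bound
for the iterates of one biholomorphism when all the multiplicities are
finite. Seigal and Yakovenko \cite{SY} treated finitely generated
commutative groups. They observed that a bound follows from the ascending
chain condition once the Taylor coefficients, viewed as functions on the
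group, are placed in a Noetherian ring. Binyamini constructed such a ring
without assuming commutativity (see \S\ref{sec:notation} for the
terminology).

\begin{Thm}[{\cite[Theorem 4]{Bin}}]\label{thm:bin}
  Suppose that a Lie group $G$ with finitely many components acts formally
  on $(\C^n,0)$ through $\rho$, and that $K\subset G$ is a maximal compact
  subgroup. Some Noetherian $\C$-algebra $R_\rho$ of continuous functions
  on $G$ contains every matrix coefficient of $\rho$ and has Krull
  dimension
  \begin{equation}\label{eq:bound}
    \dim R_\rho\le\dim G+n(\dim G-\dim K).
  \end{equation}
\end{Thm}

The proof in \cite{Bin} rests on the Iwasawa--Malcev theorem, which
decomposes $G$ globally as a product of one-parameter subgroups and $K$.
The one-parameter factors are handled by a computation of Arnold. For $K$
one uses a formal version of Bochner's linearization theorem, Chevalley's
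theorem that compact linear groups are algebraic, and complexification.

Rib\'on \cite{Ribon} later approached the subject through Zariski closures
of groups of formal diffeomorphisms. He develops a dimension theory for
these pro-algebraic groups and their extensions, and shows within it that
the closure of $\rho(G)$ is finite dimensional. Equivalently, the Taylor
coefficients of high order are regular functions of a jet of fixed order.
His theory also covers other classes, such as virtually polycyclic groups.

In this paper we prove Theorem~\ref{thm:bin} without the theorems of
Iwasawa--Malcev, Bochner and Chevalley, and without algebraic groups. We
keep Arnold's computation and Binyamini's idea of multiplying
one-parameter subgroups, but the product now only has to cover a
neighborhood of the identity. This embeds the matrix coefficients in a
finitely generated field. It does not yet give a Noetherian ring on $G$:
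local coordinates need not extend to $G$, and a subalgebra of such a field
need not be Noetherian. The remaining step is the observation that the
translates of a denominator generate the unit ideal. The group $K$ enters
only in the choice of the chart, where it supplies $\dim K$ periodic
directions.

The passage from a field to an algebra is a classical idea in the theory
of commutative Hopf algebras; see J.~B.~Sullivan \cite{JBS}, and compare
Takeuchi \cite{Takeuchi}. Invariant ideals of denominators are used in the
same way in Picard--Vessiot theory \cite{vdPS}. Our contribution is to
notice that this idea makes Theorem~\ref{thm:bin} a local statement, and
that a basis of periodic directions yields exactly \eqref{eq:bound}. The
precise statements are in \S\ref{sec:statement} and the proofs are in
\S\ref{sec:proofs}.

\section{Statement of the results}
\label{sec:statement}

\subsection{Notation}
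\label{sec:notation}

Lie groups are real and finite dimensional. They carry their usual
real-analytic structure, for which Lie group homomorphisms are analytic.
We write $1$ for the identity of $G$, $\fg$ for its Lie algebra and $C(G)$
for the algebra of continuous functions $G\to\C$. Algebras are unital, and
transcendence degrees are taken over $\C$.

Let $\fm$ be the maximal ideal of $\C[[x]]=\C[[x_1,\dots,x_n]]$ and put
$J_p=\C[[x]]/\fm^{p+1}$ for $p\ge1$. The $\C$-algebra automorphisms of
$\C[[x]]$ preserve $\fm$ and form the group $\Diff[[\C^n,0]]$. A
\emph{formal action} of $G$ on $(\C^n,0)$ is a homomorphism
$\rho:G\to\Diff[[\C^n,0]]$ for which all the induced maps
$\rho_p:G\to\GL(J_p)$ are Lie group homomorphisms.

We regard $\rho_p(g)$ as a matrix in the monomial basis, so that it is a
submatrix of $\rho_{p+1}(g)$. The \emph{matrix coefficients} of $\rho$ are
the entries of all the $\rho_p$. They are analytic functions on $G$. Let
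$A_p\subset C(G)$ be the $\C$-algebra generated by the entries of
$g\mapsto\rho_p(g)$ and of $g\mapsto\rho_p(g^{-1})$. Each $A_p$ is
finitely generated, and $A_p\subset A_{p+1}$. Put $A=\bigcup_pA_p$.

\subsection{Finite generation of the algebra of coefficients}

Finitely generated algebras are Noetherian, so the following statement
contains Theorem~\ref{thm:bin}.

\begin{Thm}\label{thm:main}
  Let $\rho$ be a formal action on $(\C^n,0)$ of a Lie group $G$ with
  finitely many components. The matrix coefficients of $\rho$ lie in a
  finitely generated $\C$-algebra $R_\rho\subset C(G)$ which satisfies
  \eqref{eq:bound} for every compact subgroup $K\subset G$. If $G$ is
  connected, one can take $R_\rho=A$, and $A=A_p$ for large $p$.
\end{Thm}

The equality $A=A_p$ is a reformulation of the finite dimensionality
proved in \cite{Ribon}. Theorem~\ref{thm:main} is proved in
\S\ref{sec:proof-main}.

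\subsection{A second dimension bound}

A local proof leaves us free to change the chart. Exponential coordinates
give the following complement, which is stronger than \eqref{eq:bound}
when $\dim G-\dim K\ge2$.

\begin{Prop}\label{prop:second}
  The algebra constructed in Theorem~\ref{thm:main} satisfies
  $\dim R_\rho\le\dim G+n$.
\end{Prop}

This is proved in \S\ref{sec:proof-second}, and plays no part in the proof
of Theorem~\ref{thm:main}.

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:proof-main}

We use three textbook facts.
\begin{enumerate}
\item[(a)] If $\C\subset F\subset E$ are fields and $E$ is finitely
  generated over $\C$, then so is $F$ (see e.g.\
  \cite[Proposition~0]{JBS}).
\item[(b)] The Krull dimension of a finitely generated $\C$-algebra which
  is a domain equals the transcendence degree of its field of fractions
  \cite[Chapter~13]{Eis}.
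\item[(c)] A compact connected abelian Lie group is a torus
  $\R^m/2\pi\Z^m$ \cite[\S I.3]{BtD}.
\end{enumerate}
The last two are needed only for the dimension bound.

Call $X\in\fg$ \emph{periodic} if $\exp(2\pi X)=1$. The first assertion of
the next lemma is Arnold's computation \cite[Lemma~2]{Arnold}, also used
in \cite{SY,Bin}. We include the usual proof.

\begin{Lem}\label{lem:flow}
  Let $X\in\fg$, and let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of
  $d\rho_1(X)$ on $\fm/\fm^2$. For every $p$, the entries of
  $\rho_p(\exp tX)$ lie in $\C[t,e^{\lambda_1t},\dots,e^{\lambda_nt}]$. If
  $X$ is periodic, they lie in $\C[e^{it},e^{-it}]$.
\end{Lem}

\begin{proof}
  We have $\rho_p(\exp tX)=e^{tD}$, where $D=d\rho_p(X)$ is a derivation
  of $J_p$ preserving $\fm$. Choose linear coordinates $y_1,\dots,y_n$
  such that, modulo $\fm^2$, each $Dy_j-\lambda_jy_j$ is a linear
  combination of $y_{j+1},\dots,y_n$. By the Leibniz rule, $Dy^\alpha$ is
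  $\langle\alpha,\lambda\rangle y^\alpha$ plus terms which have either
  higher degree, or the same degree and a lexicographically smaller
  exponent. So $D$ is triangular with eigenvalues
  $\langle\alpha,\lambda\rangle=\sum\alpha_j\lambda_j$, $|\alpha|\le p$.
  By the Jordan form, the entries of $e^{tD}$ in any basis are linear
  combinations of functions $t^le^{\langle\alpha,\lambda\rangle t}$. If
  $X$ is periodic then $e^{2\pi D}$ is the identity, so $D$ is
  diagonalizable with eigenvalues in $i\Z$.
\end{proof}

\begin{Lem}\label{lem:field}
  Let $G$ be connected of dimension $d$, and let $K$ be a compact subgroup
  of dimension $k$. Then $A$ is a domain, the field $F=\Frac A$ is
  finitely generated over $\C$, and $\trdeg F\le d+n(d-k)$.
\end{Lem}

\begin{proof}
  The Lie algebra of $K$ is spanned by periodic elements. Indeed, each of
  its elements $X$ is tangent to the closure of $\exp(\R X)$ in $K$. This
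  closure is a torus by (c), and the Lie algebra of a torus has a periodic
  basis. We can therefore choose a basis $X_1,\dots,X_d$ of $\fg$ with
  $X_1,\dots,X_k$ periodic. Define
  \[
    \phi:\R^d\to G,\qquad \phi(t)=\exp(t_1X_1)\cdots\exp(t_dX_d).
  \]
  The differential of $\phi$ at $0$ is invertible, so the image of $\phi$
  contains a neighborhood of $1$. Since $G$ is connected, the identity
  theorem shows that $f\mapsto f\circ\phi$ embeds $A$ in the domain of
  analytic functions on $\R^d$. Thus $A$ is a domain, and $F$ embeds in
  the field of quotients of such functions.

  Apply Lemma~\ref{lem:flow} to each factor of
  \[
    \rho_p(\phi(t))=\rho_p(\exp t_1X_1)\cdots\rho_p(\exp t_dX_d),
  \]
  writing $\lambda_{j1},\dots,\lambda_{jn}$ for the eigenvalues attached
  to $X_j$. For every $p$ the entries of this matrix, and hence those of
  its inverse, lie in the field $E$ generated over $\C$ by
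  \[
    e^{it_j}\quad(j\le k),\qquad
    t_j,\ e^{\lambda_{j1}t_j},\dots,e^{\lambda_{jn}t_j}\quad(j>k).
  \]
  So $F$ embeds in $E$, and is finitely generated by (a). Its
  transcendence degree is at most the number of generators listed, which
  is $k+(n+1)(d-k)=d+n(d-k)$.
\end{proof}

The last lemma will remove the denominators. For a function $a$ on $G$ and
$h\in G$, write $a_h(g)=a(gh)$.

\begin{Lem}\label{lem:unit}
  If $a\in A_p$ is nonzero, its translates $a_h$, $h\in G$, belong to
  $A_p$ and generate the unit ideal of $A_p$.
\end{Lem}

\begin{proof}
  Every $a\in A_p$ has an expansion
  \begin{equation}\label{eq:split}
    a(gh)=\sum_{j=1}^m b_j(g)\,c_j(h),\qquad b_j,c_j\in A_p.
  \end{equation}
  For the generators of $A_p$ this is the rule for multiplying matrices,
  and the property passes to sums and products. In particular
  $a_h\in A_p$. Replacing $a$ by a translate, we may assume $a(1)\ne0$.

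  Take $m$ minimal in \eqref{eq:split}. Then the $c_j$ are linearly
  independent, so the vectors $(c_1(h),\dots,c_m(h))$, $h\in G$, span
  $\C^m$. Hence each $b_j$ is a $\C$-linear combination of translates of
  $a$. Now put $h=g^{-1}$ in \eqref{eq:split}:
  \[
    a(1)=\sum_{j=1}^m b_j(g)\,c_j(g^{-1}).
  \]
  The functions $g\mapsto c_j(g^{-1})$ lie in $A_p$, because inversion
  permutes the generators of $A_p$. Thus the ideal generated by the
  translates contains the nonzero constant $a(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Suppose first that $G$ is connected. The field $F$ is finitely generated
  by Lemma~\ref{lem:field}, and it is the increasing union of the fields
  $\Frac A_p$. Hence $F=\Frac A_p$ for some $p$.

  Fix any $q$. The entries of $\rho_q$ have a common denominator, that is,
  there is a nonzero $a\in A_p$ such that the matrix $B=a\rho_q$ has
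  entries in $A_p$. For fixed $h\in G$,
  \[
    a_h(g)\,\rho_q(g)=B(gh)\,\rho_q(h)^{-1},
  \]
  so $a_h\rho_q$ also has entries in $A_p$. By Lemma~\ref{lem:unit} we can
  write $1=\sum u_ja_{h_j}$ with $u_j\in A_p$ and $h_j\in G$. Therefore
  $\rho_q=\sum u_j\,(a_{h_j}\rho_q)$ has entries in $A_p$. Since $q$ was
  arbitrary and $A_p$ is stable under inversion, $A=A_p$. So $R_\rho=A$ is
  finitely generated, and \eqref{eq:bound} follows from (b) and
  Lemma~\ref{lem:field}.

  In general, let $G^0$ be the identity component, $g_1G^0,\dots,g_sG^0$
  its distinct cosets, and $R^0\subset C(G^0)$ the algebra just obtained
  for $\rho|_{G^0}$. Let $R_\rho$ consist of the functions $f$ on $G$ such
  that $h\mapsto f(g_jh)$ belongs to $R^0$ for each $j$. These functions
  are continuous because the cosets are open. They include the matrix
  coefficients because $\rho_q(g_jh)=\rho_q(g_j)\rho_q(h)$. Finally,
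  $R_\rho$ is a direct product of $s$ copies of $R^0$, so it is finitely
  generated and $\dim R_\rho=\dim R^0$. The bound \eqref{eq:bound} follows
  from the connected case applied to $K\cap G^0$, which is compact and has
  the same dimension as $K$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:second}}
\label{sec:proof-second}

Since $\dim R_\rho=\dim R^0$, we may assume that $G$ is connected. We must
show that $\trdeg F\le d+n$. For a basis $X_1,\dots,X_d$ of $\fg$ and
$t\in\C^d$, put $D_p(t)=\sum t_j\,d\rho_p(X_j)$. The characteristic
polynomial of $D_1(t)$ on $\fm/\fm^2$ has coefficients in $\C[t]$. Choose
a ball $U\subset\C^d$ on which the discriminant of its square-free part
does not vanish. On $U$ its roots are holomorphic functions
$\lambda_1,\dots,\lambda_n$, algebraic over $\C(t)$. The field
\[
  E'=\C(t_1,\dots,t_d,\ \lambda_1,\dots,\lambda_n,\
  e^{\lambda_1},\dots,e^{\lambda_n})
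\]
of meromorphic functions on $U$ thus has transcendence degree at most
$d+n$.

For real $t$ we have $\rho_p(\exp\sum t_jX_j)^{\pm1}=e^{\pm D_p(t)}$. So
for $f\in A$ the function $f(\exp\sum t_jX_j)$ extends to an entire
function of $t$, and by the identity theorem it vanishes identically on
$U$ only if $f=0$. This embeds $F$ in the field of meromorphic functions
on $U$. It remains to show that the entries of $e^{D_p(t)}$ lie in $E'$
for every $p$.

As in Lemma~\ref{lem:flow}, the eigenvalues of $D_p(t)$ are the values at
$t$ of the functions in the finite set
$\Lambda=\{\langle\alpha,\lambda\rangle:|\alpha|\le p\}$. For
$\mu\in\Lambda$, both $\mu$ and $e^\mu$ belong to $E'$. Hermite
interpolation over the field $E'$ gives $P\in E'[z]$ with
\[
  P^{(l)}(\mu)=e^\mu\qquad(\mu\in\Lambda,\ 0\le l<\dim J_p).
\]
At each $t\in U$ where the coefficients of $P$ are holomorphic, the
function $e^z-P(z)$ vanishes to order at least $\dim J_p$ at every
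eigenvalue of $D_p(t)$. Hence $e^{D_p(t)}=P(D_p(t))$, and the right-hand
side has entries in $E'$. \qed

\begin{thebibliography}{99}

\bibitem{Arnold} V.~I. Arnold, \emph{Bounds for Milnor numbers of
  intersections in holomorphic dynamical systems}, Topological Methods in
  Modern Mathematics, Publish or Perish, 1993, 379--390.

\bibitem{Bin} G.~Binyamini, \emph{Finiteness properties of formal Lie
  group actions}, Transform. Groups \textbf{20} (2015); arXiv:1405.5567.

\bibitem{BtD} T.~Br\"ocker and T.~tom Dieck, \emph{Representations of
  Compact Lie Groups}, Graduate Texts in Math. 98, Springer, 1985.

\bibitem{Eis} D.~Eisenbud, \emph{Commutative Algebra with a View Toward
  Algebraic Geometry}, Graduate Texts in Math. 150, Springer, 1995.

\bibitem{vdPS} M.~van der Put and M.~F. Singer, \emph{Galois Theory of
  Linear Differential Equations}, Grundlehren Math. Wiss. 328, Springer,
  2003.

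\bibitem{Ribon} J.~Rib\'on, \emph{Finite dimensional groups of local
  diffeomorphisms}, Israel J. Math. \textbf{227} (2018); arXiv:1606.02943.

\bibitem{SY} A.~L. Seigal and S.~Yakovenko, \emph{Local dynamics of
  intersections: V.~I. Arnold's theorem revisited}, Israel J. Math.
  \textbf{201} (2014); arXiv:1303.0472.

\bibitem{ShubSull} M.~Shub and D.~Sullivan, \emph{A remark on the
  Lefschetz fixed point formula for differentiable maps}, Topology
  \textbf{13} (1974), 189--191.

\bibitem{JBS} J.~B. Sullivan, \emph{A proof of the finite generation of
  invariants of a normal subgroup}, Pacific J. Math. \textbf{51} (1974),
  571--572.

\bibitem{Takeuchi} M.~Takeuchi, \emph{A correspondence between Hopf ideals
  and sub-Hopf algebras}, Manuscripta Math. \textbf{7} (1972), 251--270.

\end{thebibliography}

\end{document}
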